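\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\A{\mathcal A}
\def\D{\mathcal D}
\def\F{\mathcal F}
\def\L{\mathcal L}
\def\M{\mathcal M}
\def\P{\mathcal P}
\def\f{\mathfrak f}
\def\n{\mathfrak n}
\def\s{\sigma}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\lk}{lk}

\begin{document}

\title[Milnor numbers, forests, and Conway polynomial]
{Milnor numbers, Spanning Forests, and the Range of the
Alexander-Conway Polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Masbaum and Vaintrob gave a spanning-tree formula for the coefficient of
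$z^{n(m-1)}$ in the Alexander-Conway polynomial $\nabla_L$ of an
$m$-component link whose Milnor numbers of length $\le n$ vanish. We
extend it to a spanning-forest formula which holds for every link and
gives the whole multivariable potential function up to a factor with
constant term $1$. We then prove converses. For prescribed first
non-vanishing Milnor numbers we find the optimal bound for the order of
vanishing of $\nabla_L$, and all values of the coefficient in that
degree. We also characterize the Alexander-Conway polynomials and the
S-equivalence classes of links whose Milnor numbers of length $\le n$
vanish. In several variables the analogous converse is false, because of
a restriction modulo $2$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let
$$\nabla_L(z)=\sum_{i\ge0}c_i(L)z^i\in z^{m-1}\Z[z^2]$$
be the Alexander-Conway polynomial of an oriented link $L\subset S^3$
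with $m\ge2$ numbered components. Its lowest term is controlled by the
Milnor numbers of $L$. We are interested in how far this control
extends.

By work of Hosokawa~\cite{Hw}, Hartley~\cite{Ha} and Hoste~\cite{Ho},
\begin{equation}\label{eq:hoste}
c_{m-1}(L)=\D_m(\ell_{ij}),
\end{equation}
where the $\ell_{ij}$ are the linking numbers and the Kirchhoff
polynomial $\D_m$ enumerates the spanning trees of the complete graph
$K_m$. Write $\L_n(m)$ for the set of links whose Milnor numbers of
length $\le n$ vanish; thus $\L_1(m)$ contains all links.
Traldi~\cite{Tr1,Tr2} and Levine~\cite{Le1,Le2} (see also
Cochran~\cite{Co1}) proved that for $L\in\L_n(m)$
\begin{equation}\label{eq:TL}
c_i(L)=0\ \text{ for } i<n(m-1),\qquad c_{n(m-1)}(L)=\det\Lambda(L).
\end{equation}
Here $\Lambda(L)$ is a matrix of size $m-1$ whose entries are sums of
Milnor numbers of length $n+1$. The main theorem of Masbaum and
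Vaintrob~\cite{MV1} is the tree formula
\begin{equation}\label{eq:MV}
c_{n(m-1)}(L)=
\begin{cases}
\D_m(\ell^{(n)}_{ij}),&n\text{ odd},\\
\P_m(\mu^{(n)}_{ijk})^2,&n\text{ even}.
\end{cases}
\end{equation}
The Pfaffian-tree polynomial $\P_m$ enumerates the spanning trees of the
complete $3$-graph, and the arguments are linear in the Milnor numbers
of length $n+1$. When $n$ and $m$ are both even, they also compute the
next coefficient.
\medskip

Our first result removes the hypothesis on the Milnor numbers and treats
all coefficients of the multivariable potential function. The two lines
of~\eqref{eq:MV} turn out to be the extreme terms of one sum
$$\F_m(x,y)=\sum_F x_F\,\P_{k(F)}(y/F)^2$$
over the spanning forests $F$ of $K_m$, where $k(F)$ is the number of
components of $F$ (Theorem~\ref{thm:forest}). In particular, this sum
gives the first non-vanishing coefficient of $\nabla_L$ for every link.

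Our main results are sharp forms of~\eqref{eq:TL} and~\eqref{eq:MV}.
Prescribe the Milnor numbers of length $n+1$ of $L\in\L_n(m)$, and let
$r$ be the corank of $\Lambda(L)$. Then $\nabla_L$ is divisible by
$$z^{\,n(m-1)+r},$$
and by one more power of $z$ if $n$ and $r$ are odd. This bound is
attained for \emph{every} value of the Milnor numbers, and we find all
values of the coefficient in that degree (Theorem~\ref{thm:sharp}). For
example, among $3$-component links with $\ell_{12}=d\neq0$ and
$\ell_{13}=\ell_{23}=0$, the values of $c_4$ are exactly the integers
which are squares modulo $d$. We also list all Alexander-Conway
polynomials of links in $\L_n(m)$ (Theorem~\ref{thm:range}).

Both results come from a converse of the forest formula
(Theorem~\ref{thm:converse}). It says that Milnor numbers can be changed
at will within an S-equivalence class, provided that the one-variable
weights in the formula are kept. One might expect the same for the
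potential function and the multivariable weights. We disprove this, and
we determine exactly which lowest-order multivariable weights occur.

Two problems are not solved here. For prescribed first non-vanishing
Milnor numbers, we describe the possible \emph{higher} coefficients of
$\nabla_L$ only through a criterion on Seifert matrices
(Proposition~\ref{prop:seifert}). In several variables we characterize
the lowest term, but not the whole potential function.
\medskip

Unlike~\cite{MV1}, we do not use the Kontsevich integral. The
determinant behind the forest formula is due to Traldi~\cite{Tr1,Tr2},
Levine~\cite{Le2}, and Kirk, Livingston and Wang~\cite{KLW}. What we add
is its expansion, which relies on the Pfaffian Matrix-Tree Theorem
of~\cite{MV2}. Related expansions appear in~\cite{Ab,BPT}, and
Buryak~\cite{Bu} has multivariable tree formulas in the linking numbers.
Links whose Milnor numbers are invisible in the Alexander module were
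constructed by Cochran~\cite{Co2} and Garoufalidis~\cite{Ga}. Our
converse uses Garoufalidis' idea of a Borromean surgery along
commutators, in the form of the moves of~\cite{NS,GR}. The new point is
that these moves, together with certain twists, produce over $\Z$ all
Milnor numbers that the Seifert form does not see.

Section~\ref{sec:statement} contains the definitions and statements. The
forest formula is proved in Section~\ref{sec:forest} and its converse in
Section~\ref{sec:real}. In Section~\ref{sec:seifert} we translate the
converse into the language of Seifert matrices, and in
Section~\ref{sec:coeff} we deduce the two sharpness theorems.
Section~\ref{sec:several} deals with several variables.

\section{Spanning forest polynomials and statement of results}
\label{sec:statement}

Let $x_{ij}$ be symmetric and $y_{ijk}$ antisymmetric variables. For an
$m\times m$ matrix $M$, let $M^{(m)}$ be $M$ without its last row and
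column. The Pfaffian-tree polynomial $\P_m(y)$ of~\cite{MV2} is the
signed sum of the monomials corresponding to the spanning trees of the
complete $3$-graph on $m$ vertices. It vanishes for even $m$, and
$\P_1=1$, $\P_3=y_{123}$. We need only the Pfaffian Matrix-Tree
Theorem~\cite{MV2}:
\begin{equation}\label{eq:pf}
\det A^{(m)}=\P_m(y)^2\qquad\text{if }A_{ij}=\sum_k y_{ijk}.
\end{equation}

For a spanning forest $F$ of $K_m$ put $x_F=\prod_{e\in F}x_e$. For
components $B,C,D$ of $F$ put
$(y/F)_{BCD}=\sum_{i\in B,\,j\in C,\,k\in D}y_{ijk}$. The \emph{forest
polynomial} is
$$\F_m(x,y)=\sum_F x_F\,\P_{k(F)}(y/F)^2 .$$
It is homogeneous of degree $m-1$, with $\F_m(x,0)=\D_m(x)$ and
$\F_m(0,y)=\P_m(y)^2$. For example,
$$\F_3=\D_3+y_{123}^2,\qquad
\F_4=\D_4+\sum_{i<j}x_{ij}(y_{ikl}+y_{jkl})^2,$$
where $\{k,l\}$ is the complement of $\{i,j\}$.
\medskip

Write $L$ as the closure of a string link $\s$. Let $g_1,\dots,g_m$ be
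the bottom meridians of $\s$ and $l_1,\dots,l_m$ its zero-framed
longitudes. The top meridians $g_i^+$ satisfy
\begin{equation}\label{eq:artin}
g_i^+=l_i^{-1}g_il_i,\qquad g_1^+\cdots g_m^+=g_1\cdots g_m .
\end{equation}
The group of $\s$ has the same nilpotent completion as the free group
$\Phi$ on the $g_i$. The Magnus expansion $g_i=1+X_i$ defines the Milnor
numbers of $\s$ by
$$l_i=1+\sum_I\mu(Ii)X_I,$$
where $I=i_1\dots i_p$ runs over nonempty words and
$X_I=X_{i_1}\cdots X_{i_p}$. The first non-vanishing ones depend only on
$L$ and are invariant under cyclic permutations; see~\cite{Mi,HL}.

Let $t_i=1+u_i$ be commuting variables. For $i\ne j$ define the
\emph{weights}
$$w_{ij}=t_1\cdots t_{i-1}\prod_{k\ne i}t_k^{-\ell_{ik}}\;
\sum_I\mu(Iji)\,u_Iu_ju_i\ \in\Z[[u_1,\dots,u_m]],$$
where now $I$ may be empty. Put $a_{ii}=0$ and
$$x_{ij}=\frac{w_{ij}+w_{ji}}2,\qquad a_{ij}=\frac{w_{ji}-w_{ij}}2,\qquad
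y_{ijk}=E_ka_{ij}+E_ia_{jk}+E_ja_{ki}.$$
Here $E_k$ multiplies a nonconstant monomial by its degree in $u_k$
divided by its total degree. \emph{Passing to one variable} means
setting all $t_i$ equal to $t=1+u$, and we write $z=t^{1/2}-t^{-1/2}$.
The Conway potential function
$\Omega_L\in\Z[t_1^{\pm1/2},\dots,t_m^{\pm1/2}]$ is normalized so that
$\nabla_L(z)=z\,\Omega_L(t,\dots,t)$.

\begin{theorem}\label{thm:forest}
For every string link with closure $L$,
$$u_1\cdots u_m\,\Omega_L=U\cdot\F_m(x_{ij},y_{ijk}),$$
where $U\in\Z[t_1^{\pm1/2},\dots,t_m^{\pm1/2}]$ and $U(1,\dots,1)=1$. In
particular, the lowest term of $\nabla_L$ is $cz^\nu$ if and only if the
lowest term of $\F_m(x_{ij},y_{ijk})$ in one variable is
$cu^{\nu+m-1}$.
\end{theorem}

For $L\in\L_n(m)$ and all $i,j$ put
$$h_{ij}=\sum_{|I|=n-1}\mu(Iji)\,u_Iu_ju_i .$$

\begin{corollary}\label{cor:lead}
If $L\in\L_n(m)$, then $u_1\cdots u_m\Omega_L$ has no terms of degree
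less than $(n+1)(m-1)$ in the $u_i$. Its part of that degree is
$$\omega_L=\begin{cases}
\D_m(h_{ij}),&n\text{ odd},\\
\P_m(E_kh_{ji}+E_ih_{kj}+E_jh_{ik})^2,&n\text{ even}.
\end{cases}$$
\end{corollary}

In one variable this is~\eqref{eq:MV}, with explicit arguments.

To define $\Lambda(L)$, take the $m\times m$ matrix with zero row sums
and off-diagonal entries $-h_{ij}(1,\dots,1)$, and delete its last row
and column. The result is symmetric for odd $n$ and skew-symmetric for
even $n$. Hence it is congruent over $\Z$ to $\Lambda_0\oplus0_r$, where
$$d=\det\Lambda_0\ne0$$
(with $d=1$ if $\Lambda_0$ is empty). Put
$$\nu=\begin{cases}
n(m-1)+r+1,&\text{if $n$ and $r$ are odd},\\
n(m-1)+r,&\text{otherwise}.
\end{cases}$$

\begin{theorem}\label{thm:sharp}
Fix $L\in\L_n(m)$, and let $L'$ range over the links in $\L_n(m)$ with
the same Milnor numbers of length $n+1$ as $L$. Then $c_i(L')=0$ for
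$i<\nu$, and the set of values of $c_\nu(L')$ is exactly
\begin{itemize}
\item[(i)] $\{d\}$, if $r=0$;
\item[(ii)] $d\,\Z$, if $n$ is even and $r>0$;
\item[(iii)] $\{dk^2:k\in\Z\}$, if $n$ is odd and $r>0$ is even;
\item[(iv)] $\{dk+v^T\adj(\Lambda_0)v: k\in\Z,\ v\in\Z^{m-1-r}\}$, if
$n$ and $r$ are odd.
\end{itemize}
\end{theorem}

\begin{theorem}\label{thm:range}
A polynomial in $z^{m-1}\Z[z^2]$ is the Alexander-Conway polynomial of a
link in $\L_n(m)$ if and only if it is divisible by $z^{n(m-1)}$ and,
when $n$ is even, its coefficient of $z^{n(m-1)}$ is a perfect square.
\end{theorem}

Our Seifert surfaces are connected, and Seifert matrices are written in
bases that begin with the first $m-1$ boundary components.
\emph{S-equivalence} is the equivalence relation on links generated by
having a common Seifert matrix (compare~\cite{Ge}). It preserves
$\nabla_L$ and the one-variable Alexander module.

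\begin{theorem}\label{thm:converse}
Let $\s$ and $\s'$ be string links whose one-variable weights agree
modulo $u^{N+1}$. Then there is a string link which has the same Milnor
numbers of length $\le N$ as $\s'$, and whose closure is S-equivalent to
the closure of $\s$.
\end{theorem}

\begin{corollary}\label{cor:free}
An $m$-component link is S-equivalent to a link in $\L_n(m)$ if and only
if its one-variable Alexander module, reduced modulo $u^n$, is free over
$\Z[u]/(u^n)$.
\end{corollary}

\section{The potential function and spanning forests}\label{sec:forest}

In this section we prove Theorem~\ref{thm:forest} by identifying both
sides with a determinant.

\begin{lemma}\label{lem:forest}
If $M$ has zero row sums and $M_{ij}=-x_{ij}+\sum_ky_{ijk}$ for
$i\ne j$, then $\det M^{(m)}=\F_m(x,y)$.
\end{lemma}

\begin{proof}
Regard $M$ as a bilinear form on the lattice of integer functions on
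$\{1,\dots,m\}$ modulo constants. Its determinant in any basis is
$\det M^{(m)}$. We have $M=A+\sum_ex_e\,f_e\otimes f_e$, where $A$ is as
in~\eqref{eq:pf} and $f_e$ is the difference of the values at the ends
of the edge $e$. So the determinant has degree at most one in each
$x_e$.

If an edge set $F$ contains a cycle, then
$\sum_{e\in F}x_ef_e\otimes f_e$ has rank less than $|F|$, and $x_F$
does not occur. If $F$ is a forest, extend it to a spanning tree. The
functionals $f_e$ of this tree are coordinates on the lattice. In these
coordinates one sees that the coefficient of $x_F$ is the determinant of
$A$ on the functions constant on the components of $F$. This restriction
has entries $\sum_{i\in B,j\in C}A_{ij}=\sum_D(y/F)_{BCD}$. Its
determinant is $\P_{k(F)}(y/F)^2$ by~\eqref{eq:pf}.
\end{proof}

Let $[g]$ be the image of a group element under $g_i\mapsto t_i$, and
let $\partial=(\partial_1,\dots,\partial_m)$ be the abelianized Fox
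gradient. Thus $\partial_jg=G_j(u_1,\dots,u_m)$ if
$g=1+\sum_jG_jX_j$. The Gassner matrix of $\s$ is
\begin{equation}\label{eq:gassner}
\gamma_{ij}=\partial_jg_i^+=[l_i]^{-1}(\delta_{ij}+u_i\,\partial_jl_i).
\end{equation}
By the chain rule, Gassner matrices multiply when string links are
stacked. From now on
$$M_{ij}=t_1\cdots t_{i-1}(\delta_{ij}-\gamma_{ij})\,u_j .$$
Then $M_{ij}=-w_{ij}$ for $i\ne j$. The row sums of $M$ vanish because
$\sum_j\gamma_{ij}u_j=[g_i^+]-1=u_i$. Differentiating the second
equation in~\eqref{eq:artin} shows that the column sums vanish too.

The next lemma is a form of the factorizations in~\cite{Le2,KLW}. We
include a proof because we need the sign.

\begin{lemma}\label{lem:det}
We have $u_1\cdots u_m\Omega_L=U\det M^{(m)}$, with $U$ as in
Theorem~\ref{thm:forest}.
\end{lemma}

\begin{proof}
We use Hartley's definition of $\Omega_L$~\cite{Ha}. In a connected
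diagram, each Wirtinger relation expresses the arc leaving a crossing as
a conjugate of the arc entering it. Let $W$ be the identity matrix minus
the abelianized Jacobian of these expressions. Delete the row and column
of one arc of the $m$th component. The resulting minor is $u_m\Omega_L$
times a monomial in the $t_i^{\pm1/2}$. (Conventions affect this only by
a sign depending on $m$. Comparing the result below
with~\eqref{eq:hoste} shows that for ours the sign is $+$.)

Choose a connected diagram of $\s$ in which every strand has an
undercrossing and the top arcs pass over nothing. Differentiate the
expressions for the non-bottom arcs. Let $Q$ be the Jacobian with
respect to the non-bottom arcs, and $R$ the Jacobian with respect to the
bottom arcs. At $t_1=\dots=t_m=1$ the matrix $Q$ is a nilpotent shift
along the strands, so $\det(1-Q)$ has the value $1$ there. If the matrix
$P$ selects the top arcs, then
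$$\gamma=P(1-Q)^{-1}R,\qquad W=1-Q-RP .$$
Let $R_0$ be $R$ without its last column and $P_0$ be $P$ without its
last row. The column of $Q$ belonging to the $m$th top arc is zero.
Hence the minor of $W$ obtained by deleting this arc is
$$\det(1-Q-R_0P_0)=\det(1-Q)\,\det(1-\gamma)^{(m)} .$$
Finally, $\det M^{(m)}$ is $u_1\cdots u_{m-1}\det(1-\gamma)^{(m)}$ times
a monomial in the $t_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:forest}]
The matrix $(a_{ij})=\frac12(M-M^T)$ has zero row and column sums, and
$\sum_kE_k$ is the identity. Therefore $\sum_ky_{ijk}=a_{ij}$. Since
$M_{ij}=-x_{ij}+a_{ij}$ for $i\neq j$, Lemmas~\ref{lem:forest}
and~\ref{lem:det} give the formula.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:lead}]
The series $w_{ij}$ equals $h_{ij}$ up to terms of degree $>n+1$. The
part of $l_i$ of degree $n$ is a Lie polynomial, so reversing its words
multiplies it by $(-1)^{n-1}$. Together with cyclic symmetry this gives
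$h_{ji}=(-1)^{n-1}h_{ij}$. Thus the part of degree $n+1$ of $y_{ijk}$
vanishes for odd $n$, and that of $x_{ij}$ vanishes for even $n$. Now
use the homogeneity of $\F_m$.
\end{proof}

\begin{remark}
In general the lowest term of $\nabla_L$ is not determined by Milnor's
residue classes $\bar\mu$, so the string link in
Theorem~\ref{thm:forest} is needed. Let $\s$ have three strands with
$\ell_{12}=\ell_{13}=2$ and $\ell_{23}=-1$, and let $\beta$ be the
Borromean pure braid. The closures of the $\s\beta^k$ have the same
proper sublinks, and their invariants involving all three indices are
defined modulo $1$. So they have the same $\bar\mu$. In one variable,
the weights are affine in $k$ modulo $u^5$, the $x_{ij}$ are independent
of $k$ modulo $u^4$, and $y_{123}=(\mathrm{const}\pm k)u^3+\cdots$.
Hence $c_2=0$, while $c_4$ is a monic quadratic polynomial in $k$.
\end{remark}

\section{A Realization Lemma}\label{sec:real}

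In this section we construct string links that change Milnor numbers
without changing Seifert forms, and prove Theorem~\ref{thm:converse}.

Let $\f=\bigoplus\f_p$ be the free Lie ring on the $X_i$, inside the
free associative ring. For $N\ge3$ let
$$\M_N=\Bigl\{\sum_ib_iX_i\ :\ b_i\in\f_{N-1},\
\sum_i[X_i,b_i]=0\Bigr\}.$$
For $\xi=\sum\xi(I)X_I\in\M_N$ let $\lambda(\xi)$ be the matrix with
entries $\sum_I\xi(Iji)$. Its row sums vanish, since the coefficients of
each $b_i$ add up to zero.

A string link $\tau$ \emph{realizes} $\xi$ if its Milnor numbers vanish
in length $<N$ and are the $\xi(I)$ in length $N$. Stacking such a
$\tau$ on any string link preserves the Milnor numbers of length $<N$
and adds $\xi$ to those of length $N$. Indeed, the substitution
$g_i\mapsto g_i^+$ acts trivially on the quotients $\Phi_p/\Phi_{p+1}$
of the lower central series.

Call $\tau$ \emph{neutral} if its one-variable Gassner matrix is the
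identity and the closures of $\s$ and $\s\tau$ are S-equivalent for
every $\s$. Products of neutral string links are neutral.

\begin{proposition}[{\bf Realization Lemma}]\label{prop:real}
Every $\xi\in\M_N$ with $\lambda(\xi)=0$ is realized by a neutral string
link.
\end{proposition}

We first find generators for $\M_N$ and for the kernel of $\lambda$.
Define bilinear maps $\theta$ and $\eta$ by
$$\theta(X_{i_1}\cdots X_{i_p},b)
=\sum_{k=1}^pX_{i_{k+1}}\cdots X_{i_p}\,b\,X_{i_1}\cdots X_{i_k}$$
and $\eta(a,b)=\theta(a,b)+\theta(b,a)$. From
$\theta(aa',b)=\theta(a,a'b)+\theta(a',ba)$ we get
\begin{equation}\label{eq:theta}
\theta([a,a'],b)=\theta(a,[a',b])+\theta(a',[b,a]).
\end{equation}
Since $\eta(a,b)$ is the sum of all rotations of $ab$, it satisfies
$\eta([a,a'],b)=\eta(a,[a',b])$. By~\eqref{eq:theta},
\begin{equation}\label{eq:tripod}
\eta(a_1,[a_2,a_3])=\theta(a_1,[a_2,a_3])+\theta(a_2,[a_3,a_1])
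+\theta(a_3,[a_1,a_2]).
\end{equation}

The following lemma restates the known fact that $\M_N$ is generated by
trees and halves of symmetric trees; see~\cite{Le3,CST}.

\begin{lemma}\label{lem:gen}
The group $\M_N$ is generated by the elements of degree $N$ of the forms
$\theta(a,a)$ and $\eta(a_1,[a_2,a_3])$, where $a$ and the $a_j$ are Lie
monomials of degree $\le N/2$ in any chosen basis of $\f_1$.
\end{lemma}

\begin{proof}
Let $a,b\in\f$. Induction on the degree of $a$, using~\eqref{eq:theta},
gives $\theta(a,b)=\sum b_iX_i$ with $b_i\in\f$ and
$\sum[X_i,b_i]=[a,b]$. So the elements $\theta(a,a)$ and $\eta(a,b)$ of
degree $N$ lie in $\M_N$.

Work modulo the span of all $\theta(a,a)$ and $\eta(a,b)$ with
$a,b\in\f$. Then $\theta$ is alternating on $\f$, and~\eqref{eq:theta}
says that it is a $2$-cocycle. Central extensions of a free Lie ring
split, so $\theta(a,b)\equiv\rho([a,b])$ for an additive map $\rho$. For
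$\sum b_iX_i\in\M_N$ this gives
$$\sum b_iX_i=\sum\theta(X_i,b_i)\equiv\rho\Bigl(\sum[X_i,b_i]\Bigr)=0.$$
Thus these elements generate, and we may take $a,b$ to be monomials.

Up to sign, $\eta(a,b)$ depends only on the labelled tree obtained by
joining the roots of $a$ and $b$. Start at a trivalent vertex of this
tree. As long as some branch has more than $N/2$ leaves, step into that
branch. We never step back, so we reach a vertex whose branches
$a_1,a_2,a_3$ have degree $\le N/2$.
\end{proof}

Let $\n$ be the kernel of the map from $\f$ to the abelian Lie ring $\Z$
that sends every $X_i$ to $1$.

\begin{lemma}\label{lem:ker}
Every element of $\M_N$ in the kernel of $\lambda$ is an integral
combination of elements $\theta(a,a)$ with $a\in[\n,\n]$ and
$\eta(a_1,[a_2,a_3])$ with $a_j\in\n$, where $a$ and the $a_j$ are
homogeneous of degree $\le N/2$.
\end{lemma}

\begin{proof}
Use the basis $Z=X_m$, $Y_i=X_i-X_m$ $(i<m)$, and call the number of
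letters $Y_i$ in a word its \emph{height}. The group $\M_N$ is graded by
height. We may view $\lambda$ as the map to words of length two which
substitutes $Z=1$, $Y_i=0$ in the first $N-2$ places. It preserves the
height of the words it does not kill, so its kernel is graded.

Suppose that $\xi=b_0Z+\sum_{i=1}^{m-1}b_iY_i$ is in the kernel and has
height $\le2$. For $i\ge1$ the Lie element $b_i$ has height $\le1$ and
degree $\ge2$, so $b_i=\sum_jk_{ij}\ad_Z^{N-2}Y_j$. The coefficient of
$Y_jY_i$ in $\lambda(\xi)$ is $k_{ij}$, so $b_i=0$. Then $[Z,b_0]=0$,
whence $b_0=0$.

It therefore suffices to treat the generators of Lemma~\ref{lem:gen} of
height $\ge3$. Every Lie monomial other than $Z$ lies in $\n$. By
induction, every Lie monomial of height $\ge2$ lies in the ideal
$[\n,\n]$. This leaves only $\eta(Z,[a_2,a_3])$. Here we may assume that
$a_3$ has height $\ge2$, and that $a_2\ne Z$, since otherwise the
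element is zero. Write $a_3$ as a sum of brackets $[b,b']$ of
homogeneous elements of $\n$. Then
$$\eta(Z,[a_2,[b,b']])=-\eta(a_2,[[Z,b],b'])-\eta(a_2,[b,[Z,b']]).$$
Both terms have the required form, because $[Z,b]$ and $[Z,b']$ have
degree at most $\deg a_3$.
\end{proof}

We now realize the generators. Let $\zeta_1\vee\dots\vee\zeta_k$, with
$k=1$ or $3$, be an unknotted wedge of circles in $D^2\times I$ that
misses the trivial string link. The circles can represent any prescribed
elements of $\Phi$. To see this, start with a small standard wedge and
drag it across the strands by an isotopy of $D^2\times I$.

The strands pass through the discs spanning the $\zeta_j$ in $k$
parallel bundles. If $k=1$, give the bundle a full twist. If $k=3$, tie
the bundles into the zero-framed Borromean pure braid. In both cases we
also allow the inverse operation. Call the resulting string link $\tau$.

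\begin{lemma}\label{lem:move}
Suppose that $\zeta_j$ represents an element of $\Phi_{p_j}$ with class
$a_j\in\f_{p_j}$. Put $N=2p_1$ if $k=1$, and $N=p_1+p_2+p_3$ if $k=3$.
Assume that $N\ge3$ and all $p_j\le N/2$. Then $\tau$ realizes
$\pm\theta(a_1,a_1)$ or $\pm\eta(a_1,[a_2,a_3])$, respectively. The
inverse operation gives the opposite sign.
\end{lemma}

\begin{proof}
Choose a diagram in which the operation takes place in a box, and denote
again by $\zeta_j$ the Wirtinger word of the loop around the $j$th
bundle at the bottom of the box. On passing up through the box, the
meridians of this bundle are conjugated by a word $s_j$ in the
$\zeta$'s. At each passage the longitude picks up $s_j^{\pm1}$,
according to the direction of the strand. For $k=1$ we have
$s_1=\zeta_1^{\epsilon}$ with $\epsilon=\pm1$. For $k=3$ the $s_j$ are
the longitudes of the Borromean braid, so
\begin{equation}\label{eq:borr}
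s_1=1+\epsilon\,[\zeta_2-1,\zeta_3-1]+\cdots,
\end{equation}
and cyclically. Each omitted term has at least three factors, which
include both $\zeta_2-1$ and $\zeta_3-1$, because the braid is Brunnian.

First treat the $s_j=1+S_j$ as new free generators. Solve the Wirtinger
relations along the strands recursively, as in~\cite{Mi}, to obtain
series $l_i(g,s)$ and $\zeta_j(g,s)$. These are the longitudes of an
auxiliary link: the closure of the trivial string link, together with a
circle with meridian $s_j$ around each bundle. We have $l_i(g,1)=1$ and
$\zeta_j(1,s)=1$, and $\zeta_j(g,1)$ is conjugate to the prescribed
element. Hence
\begin{equation}\label{eq:zeta}
\zeta_j(g,s)=1+a_j+\cdots,
\end{equation}
where each omitted word has more than $p_j$ letters $X$, or contains
both an $X$ and an $S$.

Milnor numbers of a link are cyclically symmetric modulo the numbers of
cyclic permutations of proper subwords~\cite{Mi}. Apply this to the
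words with exactly one letter $S$, say $S_j$, by induction on their
length. Their Milnor numbers vanish if there are fewer than $p_j$
letters $X$. If there are exactly $p_j$, they are obtained by rotating
$a_jS_j$. Thus
\begin{equation}\label{eq:long}
\sum_i\bigl(l_i(g,s)-1\bigr)X_i=\sum_j\theta(a_j,S_j)+\cdots .
\end{equation}
Each omitted word contains either one $S_j$ and more than $p_j$ letters
$X$, or at least two letters $S$ and at least one $X$.

Now substitute for the $S_j$ their actual expansions in the $X_i$. The
recursion has a unique solution, so this gives the longitudes of $\tau$.
Let $q$ be the least order of these expansions. By~\eqref{eq:zeta},
$\zeta_j-1$ has order at least $\min(p_j,q+1)$. Hence $S_j$ has order at
least $\min(N-p_j,q+1)$, which forces $q\ge N/2$. Consequently
$\zeta_j=1+a_j$ up to terms of degree $>p_j$. Up to terms of degree
$>N-p_j$, we get $S_1=\epsilon a_1$ if $k=1$, and
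$S_j=\epsilon[a_{j+1},a_{j+2}]$ if $k=3$ (indices modulo $3$). All
omitted words in~\eqref{eq:long} now have degree $>N$. In particular,
the longitudes are still zero-framed. The lemma follows
from~\eqref{eq:long} and~\eqref{eq:tripod}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:real}]
It suffices to realize the elements of Lemma~\ref{lem:ker}, with both
signs, by neutral string links. Let $\Phi^0\subset\Phi$ be the subgroup
of elements of total exponent zero. Every element of $\n\cap\f_p$ is the
class of an element of $\Phi^0\cap\Phi_p$.

For $\eta(a_1,[a_2,a_3])$, choose the $\zeta_j$ in $\Phi^0$. For
$\theta(a,a)$, write $a=\sum_i[b_i,b_i']$ with homogeneous
$b_i,b_i'\in\n$. Take a standard surface bounded by an unknot, with one
handle for each $i$. Isotope it in $D^2\times I$ until the circles of
its spine represent lifts of the $b_i,b_i'$ to $\Phi^0$, and shrink it
towards its spine. Let $\zeta_1$ be its boundary. This is an unknot
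representing an element of $[\Phi^0,\Phi^0]$ with class $a$. In both
cases Lemma~\ref{lem:move} applies, and it remains to show that $\tau$
is neutral.

View the closure of a string link $\s$ as containing our trivial string
link, and let $\Sigma$ be a Seifert surface for it. Each circle of the
wedge (for $k=3$) or of the spine (for $k=1$) meets $\Sigma$
algebraically zero times. After adding tubes along these circles, we may
assume that $\Sigma$ misses the wedge, or the surface bounded by
$\zeta_1$. Our operation re-embeds the complement of a neighbourhood of
$\zeta_1\vee\dots\vee\zeta_k$ in $S^3$. It carries $\Sigma$ to a Seifert
surface for the closure of $\s\tau$. For $k=3$ it preserves all linking
numbers, since the braid has zero linking numbers and framings. For
$k=1$ it changes $\lk(\alpha,\alpha')$ by
$\pm\lk(\alpha,\zeta_1)\lk(\alpha',\zeta_1)$, which is zero for
$\alpha\subset\Sigma$. So the Seifert matrix is unchanged.

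In one variable $[s_j]=1$. Since $l_i(g,1)=1$, the chain rule shows that
$\partial l_i$ is a linear combination of the $\partial s_j$. For $k=3$
these vanish, because $s_j$ is a product of commutators of elements of
total exponent zero. For $k=1$, let $q_i$ and $\psi$ be the abelianized
derivatives of $l_i(g,s)$ and $\zeta_1(g,s)$ with respect to $s_1$. The
series $\psi$ has no constant term, and
$\epsilon\,\partial s_1=\partial\zeta_1(g,1)+\psi\,\partial s_1$. Hence
\begin{equation}\label{eq:twist}
\partial l_i=q_i\,(\epsilon-\psi)^{-1}\,\partial\zeta_1(g,1).
\end{equation}
This vanishes, because $\zeta_1(g,1)\in[\Phi^0,\Phi^0]$. In both cases
$\gamma=1$ by~\eqref{eq:gassner}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
We may assume $N\ge2$. The linking numbers of $\s$ and $\s'$ agree,
since they are the coefficients of $u^2$ in the weights. Suppose that
the Milnor numbers agree in length $<k$, where $3\le k\le N$. Then the
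$i$th longitudes differ by a factor $1+b_i+\cdots$ with
$b_i\in\f_{k-1}$. Comparing~\eqref{eq:artin} for $\s$ and $\s'$ gives
$\sum[X_i,b_i]=0$. So the differences of the Milnor numbers of length
$k$ form an element $\xi\in\M_k$.

The off-diagonal entries of $\lambda(\xi)$ are the differences of the
coefficients of $u^k$ in the weights. Hence $\lambda(\xi)=0$. Replace
$\s$ by $\s\tau$, where $\tau$ is neutral and realizes $\xi$. This
preserves the one-variable weights and the S-equivalence class of the
closure, and the Milnor numbers now agree in length $\le k$. The theorem
follows by induction.
\end{proof}

\section{Seifert matrices and the first non-vanishing Milnor invariants}
\label{sec:seifert}

In this section and the next we work in one variable. A bar denotes the
involution $t\mapsto t^{-1}$, and $H^*=\bar H^T$. Note that
$\bar u=-u+O(u^2)$ and $u\bar u=-z^2$.

The Seifert matrices of $m$-component links are exactly the integer
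matrices
$$V=\begin{pmatrix}A&B\\B^T&C\end{pmatrix}$$
with $A$ symmetric of size $m-1$ and $C-C^T$ unimodular. We choose the
side of the push-off so that the rows of $tV-V^T$ are the relations of
the Alexander module. As in~\cite{Le2,TY}, we form a Schur complement
$$H_V=-A+uB(tC-C^T)^{-1}B^T .$$
This matrix has entries in $\Z[[u]]$, and $H_V^*=H_V$. From
$\nabla_L=\det(t^{-1/2}V^T-t^{1/2}V)$ we get
\begin{equation}\label{eq:schur}
\nabla_L=\nabla_C\cdot z^{m-1}\det H_V,
\end{equation}
where $\nabla_C=\det(t^{1/2}C-t^{-1/2}C^T)\in1+z^2\Z[z^2]$.

\begin{lemma}\label{lem:compare}
Let $L$ have Seifert matrix $V$ and Alexander module $\A$, and let $M$
be the matrix of a string link with closure $L$. The following are
equivalent:
\begin{itemize}
\item[(a)] $\A/u^n\A$ is free over $\Z[u]/(u^n)$;
\item[(b)] $H_V\equiv0\pmod{u^{n-1}}$;
\item[(c)] $M\equiv0\pmod{u^{n+1}}$.
\end{itemize}
If they hold, then $M^{(m)}\equiv u^2H_V\pmod{u^{n+2}}$.
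\end{lemma}

\begin{proof}
We compare two presentations of $\A\otimes\Z[[u]]$. In the Seifert
presentation, write the generators as $(\alpha,\beta)$ according to the
blocks of $V$. The push-offs of the first $m-1$ boundary components have
classes $A\alpha+B\beta$. Eliminating $\beta$ leaves the relations
$uH_V\alpha=0$, and these classes become $-H_V\alpha$. They are killed
by $u$, so they do not depend on the choice of lifts.

Next, multiply $l_i$ on the left by a power of $g_i$ to get a longitude
$\tilde l_i$ of total exponent zero. This is the Seifert push-off. The
matrix $G=-(\partial_j\tilde l_i)$ satisfies $1-\gamma=uG$, so
$M_{ij}=t^{i-1}u^2G_{ij}$. Thus $G$ has zero row sums, and its last row
is a combination of the others. Closing the string link imposes the
relations $g_i^+=g_i$. It follows that $\A\otimes\Z[[u]]$ has generators
$v_j=g_jg_m^{-1}$ $(j<m)$ and relations $uG^{(m)}v=0$, and that the
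push-offs have classes $-G^{(m)}v$.

The group $\A/u\A$ has rank $m-1$. So (a) holds exactly when either
relation matrix vanishes modulo $u^n$. This proves the equivalence.
Moreover, $\A/u\A$ embeds in $H_1(S^3\setminus L)$, where $\alpha_j$ and
$v_j$ have the same image. Hence $\alpha\equiv v$ modulo $u$. If
(a)--(c) hold, the equality $H_V\alpha=G^{(m)}v$ in the free module
$\A/u^n\A$ gives $H_V\equiv G^{(m)}$ modulo $u^n$, which is the last
assertion.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:free}]
Links in $\L_n(m)$ satisfy (c), hence (a). Conversely, (a) implies that
the weights agree with those of the trivial string link modulo
$u^{n+1}$. Apply Theorem~\ref{thm:converse} with $N=n$.
\end{proof}

\begin{proposition}\label{prop:seifert}
Let $L\in\L_n(m)$ and let $V$ be a Seifert matrix. The S-equivalence
class determined by $V$ contains a link in $\L_n(m)$ with the same
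Milnor numbers of length $n+1$ as $L$ if and only if
\begin{equation}\label{eq:crit}
H_V\equiv u^{n-1}\Lambda(L)\pmod{u^n}.
\end{equation}
\end{proposition}

\begin{proof}
Let $L_0$ have Seifert matrix $V$. By Lemma~\ref{lem:compare},
condition~\eqref{eq:crit} says that string link representatives of $L_0$
and $L$ have the same weights modulo $u^{n+2}$. So it does not depend on
the Seifert matrix chosen for $L_0$, and it is therefore an invariant of
S-equivalence. This proves necessity. Sufficiency is
Theorem~\ref{thm:converse} with $N=n+1$.
\end{proof}

\begin{lemma}\label{lem:herm}
Every matrix $H=H^*$ of size $m-1$ over $\Z[t^{\pm1}]$ equals $H_V$ for
a Seifert matrix $V$ with $\nabla_C=1$.
\end{lemma}

\begin{proof}
Write $H=\sum_kH_kt^k$. Then $H=-A+G+G^*$, where $A=-\sum_kH_k$ and
$G=\sum_{k>0}H_k(t^k-1)$. For a nilpotent integer matrix $K$ take
$$C=\begin{pmatrix}0&1+K^T\\K&0\end{pmatrix},\qquad B=(B_1\ \ B_2).$$
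Direct computation gives $\nabla_C=1$ and $H_V=-A+G_1+G_1^*$, where
$$G_1=-\sum_{k\ge0}u^{k+1}B_1K^kB_2^T .$$
Let $K$ be a sufficiently large block shift and $B_2^T$ the inclusion of
the first block. Then the matrices $B_1K^kB_2^T$ are the blocks of
$B_1$, and we can choose them so that $G_1=G$.
\end{proof}

\section{The coefficient $c_\nu$ and the range of $\nabla_L$}
\label{sec:coeff}

We now prove Theorems~\ref{thm:sharp} and~\ref{thm:range}.
By~\eqref{eq:schur} and Proposition~\ref{prop:seifert}, the lowest term
of $\nabla_{L'}$ in Theorem~\ref{thm:sharp} is that of $z^{m-1}\det H$,
for a matrix $H=H^*$ over $\Z[[u]]$ with
$H\equiv u^{n-1}\Lambda(L)$ modulo $u^n$. By Lemma~\ref{lem:herm}, every
such $H$ with Laurent polynomial entries occurs. After an integral
congruence we may assume that $\Lambda(L)=\Lambda_0\oplus0_r$. Case~(i)
is then immediate.

In Theorem~\ref{thm:range}, necessity follows from~\eqref{eq:TL}, since
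$\Lambda(L)$ is skew-symmetric for even $n$. For sufficiency it is
enough, by Lemmas~\ref{lem:compare} and~\ref{lem:herm} and
Corollary~\ref{cor:free}, to write the polynomial as $z^{m-1}\det H$,
where $H=H^*$ is a Laurent polynomial matrix divisible by $u^{n-1}$.

Below, $k$ denotes an arbitrary integer and $f$ an arbitrary element of
$\Z[z^2]$. We use the Hermitian matrix
$$J=\begin{pmatrix}0&u\\\bar u&0\end{pmatrix},\qquad\det J=z^2 .$$

\subsection{The case of even $n$.}
Here
$$H=u^{n-1}\begin{pmatrix}\Lambda_0+O(u)&O(u)\\
O(u)&uS+O(u^2)\end{pmatrix}$$
with $S$ integral. Taking the Schur complement of the upper left block
over $\Q[[u]]$ gives
$$z^{m-1}\det H=d\,\det S\cdot u^{n(m-1)+r}+\cdots .$$
So the coefficients below degree $\nu$ vanish and $c_\nu\in d\,\Z$. To
obtain $c_\nu=dk$ when $r>0$, write $\Lambda_0=G-G^T$ with $G$ integral
and take
$$H=z^{n-2}(uG+\bar uG^T)\oplus z^n\diag(k,1,\dots,1).$$
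This proves Theorem~\ref{thm:sharp}(ii).

For Theorem~\ref{thm:range} take
$H=z^{n-2}(H_0\oplus J\oplus\dots\oplus J)$, where
$$H_0=(z^2f)\ \text{ for even }m,\qquad
H_0=\begin{pmatrix}z^2f&ku\\k\bar u&z^2\end{pmatrix}\
\text{ for odd }m .$$
The resulting polynomials are $z^{n(m-1)+1}f$ and
$z^{n(m-1)}(k^2+z^2f)$, as required.

\subsection{The case of odd $n$.}
Now $z^{1-n}H$ is a Hermitian matrix over $\Z[[u]]$, so its coefficient
of $u$ is skew-symmetric. Thus
$$H=z^{n-1}\begin{pmatrix}\Lambda_0+O(u)&uP+O(u^2)\\
-uP^T+O(u^2)&uQ+u^2S+O(u^3)\end{pmatrix},$$
with $P,Q,S$ integral and $Q^T=-Q$. The Schur complement of the upper
left block is
$$uQ+u^2(S+P^T\Lambda_0^{-1}P)+O(u^3).$$
If $r$ is even, its determinant is $u^r\det Q+\cdots$, and $\det Q$ is a
square. If $r$ is odd, then $\det Q=0$ and $\adj Q=pp^T$, where $p$ is
the integer vector of signed principal Pfaffians of size $r-1$. With
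$v=Pp$ the determinant is
$$u^{r+1}\bigl(p^TSp+v^T\Lambda_0^{-1}v\bigr)+\cdots .$$
Multiplying by $d$, we see that the coefficients below degree $\nu$
vanish and that $c_\nu$ lies in the set given in (iii) or (iv). All
these values are attained, by
$$H=z^{n-1}(\Lambda_0\oplus kJ\oplus J\oplus\dots\oplus J)$$
in case (iii), and by
$$H=z^{n-1}\left(\begin{pmatrix}\Lambda_0&uv\\\bar uv^T&kz^2\end{pmatrix}
\oplus J\oplus\dots\oplus J\right)$$
in case (iv). Finally, $H=z^{n-1}\diag(f,1,\dots,1)$ gives the
polynomial $z^{n(m-1)}f$. This completes the proofs of
Theorems~\ref{thm:sharp} and~\ref{thm:range}.\qed

\section{The case of several variables}\label{sec:several}

In this section we find all matrices $h=(h_{ij})$ that occur in
Corollary~\ref{cor:lead}, and hence all lowest terms $\omega_L$. For
$n\le2$ there is nothing to do, since linking numbers and triple linking
numbers are arbitrary integers.

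\begin{proposition}\label{prop:h}
Let $n\ge3$. A matrix $h$ of integral forms of degree $N=n+1$ comes from
a link in $\L_n(m)$ if and only if
\begin{itemize}
\item[(i)] $h^T=(-1)^Nh$, the row sums of $h$ vanish, and $u_iu_j$
divides $h_{ij}$ for all $i,j$;
\item[(ii)] for odd $n$, every $h_{ii}$ is a square modulo $2$; for even
$n$, every squarefree monomial has an even coefficient in
$\sum_{i<j}h_{ij}$.
\end{itemize}
\end{proposition}

\begin{proof}
By Lemmas~\ref{lem:gen} and~\ref{lem:move}, every element of $\M_N$ is
realized (a theorem of Orr~\cite{Or}). So we must find the image of the
additive map $\xi\mapsto h$ on $\M_N$.

For a Lie monomial $a$ of degree $\ge2$, let $\vec a$ be the vector
whose $i$th entry is the commutative image of the terms of $a$ ending in
$X_i$. For $a=[X_i,X_j]$ it is $u_iu_j(e_j-e_i)$, where the $e_i$ are
the standard basis vectors. Bracketing with $X_k$ multiplies it by
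$\pm u_k$, and it vanishes on a bracket of two elements of degree
$\ge2$.

If $a,b$ have degree $\ge2$, then the matrix of $\theta(a,b)$ is
$(-1)^{\deg a-1}\vec a\,\vec b^{\,T}$. Indeed, $b$ has commutative image
zero, so only the summand $k=1$ in the definition of $\theta$
contributes. Every tree with $N\ge4$ leaves can be cut at an internal
edge. Hence the image is generated by the matrices of degree $N$ of the
forms
\begin{equation}\label{eq:gens}
u^\alpha\bigl(vw^T+(-1)^Nwv^T\bigr)\qquad\text{and}\qquad
u^{2\beta}vv^T,
\end{equation}
where $v=e_i-e_j$ and $w=e_k-e_l$, the monomial $u^\alpha$ is divisible
by $u_iu_ju_ku_l$, and $u^\beta$ is divisible by $u_iu_j$. These
matrices satisfy (i) and (ii).

Conversely, let $h$ satisfy (i) and (ii), and let $G$ be the coefficient
matrix of a monomial $u^\alpha$ in $h$. If some $u_p^2$ divides
$u^\alpha$, then
$$G=\sum_{i,j\ne p}G_{ij}(e_i-e_p)(e_j-e_p)^T .$$
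This expresses $u^\alpha G$ through~\eqref{eq:gens}, because $G_{ii}$
can be odd only if $u^\alpha$ is a square.

If $u^\alpha$ is squarefree, then $G$ has zero diagonal, and we view it
as a weighting of the edges of the complete graph on the $N$ indices in
$u^\alpha$. The generators are the $4$-cycles, with alternating signs
for even $N$ and oriented for odd $N$. Name three of the indices
$1,2,3$. Subtract cycles $(i,j,1,2)$ to remove the edges disjoint from
$\{1,2\}$. Then subtract cycles $(i,1,3,2)$ to remove the edges $i1$
with $i\ne2,3$. As the row sums vanish, what remains is supported on the
triangle $123$. For even $N$ it is zero. For odd $N$ it is a multiple of
the oriented triangle, and the multiple is even by (ii). Twice this
triangle is the sum of the cycles $(1,i,2,3)$, $(1,2,i,3)$ and
$(1,2,3,i)$, for any fourth index $i$.
\end{proof}

\begin{corollary}\label{cor:mod2}
If $L\in\L_n(m)$ and $n\ge2$, then $\omega_L$ is a square modulo $2$.
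\end{corollary}

\begin{proof}
By Lemma~\ref{lem:det}, $\omega_L=\det(-h)^{(m)}$. For even $n$ this is
a skew-symmetric determinant. For odd $n$, the terms of mutually inverse
permutations cancel modulo $2$. The term of an involution is a product
of diagonal entries and squares, so Proposition~\ref{prop:h}(ii)
applies.
\end{proof}

This restriction does not follow from the vanishing of the weights in
low degrees. As a result, Theorem~\ref{thm:converse} has no direct
analogue for the potential function.

\begin{proposition}\label{prop:counter}
There is a $3$-strand string link whose multivariable weights vanish in
degrees $\le9$, but whose closure does not have the potential function
of any link in $\L_9(3)$.
\end{proposition}

\begin{proof}
With $[g,g']=gg'g^{-1}g'^{-1}$ and $\kappa=[g_1,g_2]$, put
$$\zeta=[g_1,[g_1,\kappa]],\qquad
\zeta'=\zeta\cdot[g_1,[g_2,[g_3,\kappa]]].$$
Then $\partial\zeta=f\,\partial\kappa$ and
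$\partial\zeta'=f'\,\partial\kappa$, where $f=u_1^2$ and
$f'=u_1^2+u_1u_2u_3$. Both elements lie in $\Phi_4$. View each as a pure
braid in which only a fourth strand moves, and close that strand to get
an unknot in the complement of the other three. Let $\tau$ and $\tau'$
be the twists along these unknots, with $\epsilon=-1$ and $\epsilon=1$
respectively.

Formula~\eqref{eq:twist} holds here in several variables, since the
curves lie in $\Phi_2$. The two braids lie in the fourth lower central
subgroup of the pure braid group, so the auxiliary links have no nonzero
Milnor numbers of length $\le4$. Hence $\psi$ has order $\ge3$ in both
cases. The longitude $l_i$ bounds a fixed disc in the exterior of the
trivial string link, and $q_i$ is the equivariant intersection number of
this disc with the twisting curve. So $q_i$ is conjugate-linear in the
class of the curve in the universal abelian cover. Therefore
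$$\gamma(\tau)=1-\bigl(f\bar f+O(7)\bigr)\Gamma,\qquad
\gamma(\tau')=1+\bigl(f'\bar f'+O(7)\bigr)\Gamma$$
with the same matrix $\Gamma$, where $O(7)$ stands for terms of degree
$\ge7$ and the bar inverts all $t_i$.

By Lemma~\ref{lem:move}, $\tau$ realizes $\pm\theta(a,a)$ with
$a=\ad_{X_1}^3X_2$. So its matrix $M$ begins with
$\pm u_1^6u_2^2\,vv^T$, where $v=e_1-e_2$. It follows that
$(\Gamma_{ij}u_j)$ begins with $\pm u_1^2u_2^2\,vv^T$. Using
$\bar u_i=-u_i+u_i^2-\cdots$, we find
$$f'\bar f'-f\bar f=-u_1^2u_2u_3(u_1-u_2)(u_1-u_3)+O(7).$$
Thus the matrix $M$ of $\tau\tau'$ begins in degree $10$, with
$$\pm u_1^4u_2^3u_3(u_1-u_2)(u_1-u_3)\,vv^T .$$
Now stack on a string link realizing $\theta(b,b)$ with
$b=\ad_{X_2}^4X_3$. This adds $\pm u_2^8u_3^2\,(e_2-e_3)(e_2-e_3)^T$ in
degree $10$. The weights of the product vanish in degrees $\le9$. By
Theorem~\ref{thm:forest}, its closure $L$ satisfies
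$$u_1u_2u_3\,\Omega_L=\pm u_1^4u_2^{11}u_3^3(u_1-u_2)(u_1-u_3)+O(21).$$
The form of degree $20$ on the right is not a square modulo $2$, so
Corollary~\ref{cor:mod2} completes the proof.
\end{proof}

\end{document}
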